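\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Kn}{\widetilde{K}}

\title{On Pseudo-Reachability and Noise Margins\\
for Arbitrary Linear Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reachability problem for linear dynamical systems asks whether the orbit
of an affine map enters a given semialgebraic set. It contains the Skolem and
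positivity problems, and is not known to be decidable. In the
\emph{pseudo-reachability} problem every step may make an error of size
$\eps$, and the target must be reachable for every $\eps>0$. This variant is
known to be decidable for diagonalisable matrices and for some special
targets. The general case has remained open.

We prove that pseudo-reachability is decidable for every matrix and every
semialgebraic target. The initial point may range over a bounded semialgebraic
set, and the errors may be confined to any controllable set of directions. We
also prove that the \emph{noise margin}, the critical value of $\eps$, is a
computable real number. Reachability with errors or controls of a prescribed
size can therefore be decided for all sizes except possibly one. Removing this
exception would decide positivity.

Finally, we decide whether sufficiently small noise allows only finitely many
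visits to the target, both with and without a uniform bound on the time of the
last visit. All the proofs rest on one description of the set reachable in $n$
steps: after rescaling, it approaches a fixed compact set, turned by an
element of a compact torus.
\end{abstract}

\section{Introduction}

A linear dynamical system is given by an update rule $x_{n+1}=Mx_n+b$ on
$\R^d$ and an initial point $x_0$. The reachability problem asks whether some
$x_n$ lies in a given semialgebraic set $T$. When $T$ is a hyperplane this is
the Skolem problem for linear recurrence sequences. When $T$ is an open
half-space it is the complement of the positivity problem. Neither problem is
known to be decidable. For the first, only conditional algorithms are
available in general \cite{LOW26}. Deciding the second would require advances
in Diophantine approximation \cite{OW14}.

Akshay, Bazille, Genest and Vahanwala \cite{ABGV24} showed that this obstacle
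disappears if one asks whether the Skolem or positivity property holds in
\emph{some} neighbourhood of $x_0$. They rescale the sequence and split it
into a dominant part and a vanishing residue. The dominant part depends on $n$
only through a point of a compact torus. If it keeps away from the target on
the whole torus, finitely many steps remain to be checked. If it touches the
target, arbitrarily small perturbations cause a violation. The delicate
number-theoretic case never has to be resolved.

We apply this idea to a different question, in which the perturbation occurs
\emph{at every step}. Rounding errors, disturbances and bounded control inputs
all act in this way. An $\eps$-pseudo-orbit is a sequence with
$\|x_{n+1}-Mx_n-b\|\le\eps$ for all $n$. We consider three questions.
\begin{itemize}
\item Is $T$ reached by some $\eps$-pseudo-orbit, for every $\eps>0$? This is
the \emph{pseudo-reachability problem}. A negative answer means that the
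system is safe under sufficiently small noise.
\item What is the critical value of $\eps$ at which $T$ becomes reachable? We
call it the \emph{noise margin}.
\item Is there an $\eps>0$ for which every $\eps$-pseudo-orbit eventually
stays out of $T$? We call this \emph{ultimate safety under noise}. It has a
\emph{uniform} variant, with one time bound for all pseudo-orbits.
\end{itemize}

D'Costa et al.\ \cite{DKM22} proved pseudo-reachability decidable when $M$ is
diagonalisable. This hypothesis excludes basic examples, such as a particle
with a position and a velocity, or a recurrence with a repeated characteristic
root. Our first contribution removes it. Our second contribution is an
algorithm that approximates the noise margin to any precision. Our third is
the decidability of both variants of ultimate safety. Table~\ref{tab} gives a
summary, and the exact statements are Theorems~\ref{thm:hard}
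and~\ref{thm:main}.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
Question, for a semialgebraic target & Status\\
\hline
Pseudo-reachability, diagonalisable $M$ & decidable \cite{DKM22}\\
Pseudo-reachability, arbitrary $M$ & \textbf{decidable}\\
Uniform ultimate safety under noise & \textbf{decidable}\\
Non-uniform ultimate safety under noise & \textbf{decidable}\\
Noise margin $\eps_*$ & \textbf{computable}\\
Reachability for a given $\eps\ne\eps_*$ & \textbf{decidable}\\
Reachability for a given $\eps$, no promise & positivity-hard\\
\hline
\end{tabular}
\caption{The main results of this paper are in bold. They hold in every
dimension and do not depend on any conjecture.}
\label{tab}
\end{table}

\paragraph{Related work.}
Pseudo-orbits are a classical tool in dynamics \cite{Con78}. For piecewise
affine systems, reachability under arbitrarily small noise is undecidable
\cite{AB01}. For linear systems, the problem was introduced in \cite{DKM21},
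where it is solved for points, hyperplanes and bounded targets. The closest
result to ours is the diagonalisable case \cite{DKM22}.

Karimov \cite{Kar25} extended the decidability results of \cite{ABGV24} to
bounded semialgebraic initial sets and semialgebraic targets, and studied the
corresponding margin. There, only the initial point is perturbed. We borrow
from that work the idea of taking a limit of the rescaled target
(Section~\ref{sec:target}); the underlying use of quantifier elimination along
exponential curves also appears in \cite{ACOW22}. If all eigenvalues have
modulus greater than $1$, our criterion for pseudo-reachability is essentially
Karimov's. For other eigenvalues, persistent noise behaves quite differently
from an initial perturbation.

The convergence of rescaled reachable sets of continuous-time control systems
is due to Ovseevich \cite{Ovs91}. Proposition~\ref{prop:shape} is an effective
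discrete-time counterpart, which we prove in full. Exact reachability with
constrained controls is studied in \cite{FOP19}, where it is shown to be
positivity-hard and is solved under spectral restrictions.
Theorem~\ref{thm:hard} is an elementary observation in the same spirit.
Neumann \cite{Neu21} and Neumann and Tembo \cite{NT26} treat another kind of
robustness, in which the input data are perturbed once and then kept fixed.

The strategy of a dominant part on a torus, and the distinction between
uniform and non-uniform ultimate properties, come from \cite{ABGV24}. What is
new here is that the dominant part is computed for the whole reachable set,
precisely enough to recover the margin, and that late visits to the target are
joined into a single pseudo-orbit.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} lists the tools that we use.
Section~\ref{sec:problems} defines the problems and states the results.
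Section~\ref{sec:geom} describes the geometry of the reachable sets.
Section~\ref{sec:hard} proves the lower bounds, and Section~\ref{sec:dec}
gives the algorithms. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\B$
for the closed unit ball. Matrices and vectors given as input have real
algebraic entries.

\subsection{Semialgebraic sets and convex sets}

A set is \emph{semialgebraic} if it is first-order definable in
$(\R,+,\cdot,<)$ with algebraic constants. By Tarski's theorem \cite{Tar51},
quantifiers can be eliminated effectively from such formulas. Hence we can
compute closures, linear images and Minkowski sums of semialgebraic sets, test
them for emptiness, and compute the infimum of a semialgebraic subset of $\R$.

The support function of a non-empty compact convex set $A$ is
$h_A(\xi)=\max_{x\in A}\langle\xi,x\rangle$. We write $\dH$ for the Hausdorff
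distance. We use the following standard facts about such sets
\cite[Chapter~1]{Sch14}.
\begin{itemize}
\item Every finite sublinear function on $\R^d$ is the support function of a
unique such set.
\item $h_{A+A'}=h_A+h_{A'}$, and $\alpha A+\alpha'A=(\alpha+\alpha')A$ for
$\alpha,\alpha'\ge0$.
\item $\dH(A,A')=\max_{\|\xi\|\le1}|h_A(\xi)-h_{A'}(\xi)|$.
\item $r\B\subseteq A$ if and only if $h_A\ge r$ on the unit sphere.
\end{itemize}

\subsection{The torus of an orthogonal matrix}

\begin{theorem}[Kronecker; Masser \cite{Mas88}]\label{thm:torus}
Let $\Gamma$ be an orthogonal matrix with algebraic entries, and let $\TT$ be
the closure of $\{\Gamma^n: n\in\N\}$. Then $\TT$ is a compact abelian group
of orthogonal matrices, and $\{\Gamma^n:n\ge m\}$ is dense in $\TT$ for every
$m$. The set $\TT$ is semialgebraic, and a formula for it can be computed.
\end{theorem}

In an eigenbasis of $\Gamma$, the group $\TT$ consists of the diagonal
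matrices whose entries have modulus $1$ and satisfy all the multiplicative
relations among the eigenvalues. Masser's bound makes a basis of these
relations computable. See \cite[Section~6.2]{ABGV24} for an exposition.

\subsection{The positivity problem}

The \emph{positivity problem} takes a rational matrix $A$ and a rational
vector $v$, and asks whether the first coordinate of $A^nv$ is non-negative
for all $n\in\N$. We call a problem \emph{positivity-hard} if the positivity
problem reduces to it or to its complement.

\section{Pseudo-Reachability, Noise Margin and Ultimate Safety}
\label{sec:problems}

We allow errors of a general shape, and a set of initial points.

\begin{definition}
A \emph{noisy system} $(M,b,U,S,T)$ consists of a $d\times d$ matrix $M$, a
vector $b$, and non-empty semialgebraic sets $U,S,T\subseteq\R^d$. It is
\emph{admissible} if
\begin{enumerate}
\item[(A1)] $U$ is compact and convex, and contains $0$ in its relative
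interior;
\item[(A2)] the vectors $M^ku$, for $k\in\N$ and $u\in U$, span $\R^d$;
\item[(A3)] $S$ is bounded.
\end{enumerate}
An \emph{$\eps$-pseudo-orbit} is a sequence $(x_n)_{n\in\N}$ with $x_0\in S$
and $x_{n+1}-Mx_n-b\in\eps U$ for all $n$.
\end{definition}

Condition (A2) is Kalman's controllability condition. The setting of
\cite{DKM21,DKM22}, in which $U=\B$ and $S$ is a point, is admissible for all
$M$, $b$ and $T$. So is a linear recurrence with an error in each new term:
there $M$ is a companion matrix and $U=\{0\}^{d-1}\times[-1,1]$.

The set of values that $\eps$-pseudo-orbits can take at time $n$ is
\[
R_n(\eps)=M^nS+a_n+\eps K_n,\qquad\text{where }
a_n=\sum_{k<n}M^kb\ \text{ and }\ K_n=\sum_{k<n}M^kU .
\]
By (A1), it increases with $\eps$. Put
\[
\eps_n=\inf\{\eps>0: R_n(\eps)\cap T\ne\emptyset\}\in[0,\infty].
\]
For each fixed $n$, Tarski's theorem lets us compute $\eps_n$ exactly.

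\begin{definition}
The \emph{noise margin} is $\eps_*=\inf_n\eps_n$.
\begin{itemize}
\item The target is \emph{pseudo-reachable} if, for every $\eps>0$, some
$\eps$-pseudo-orbit visits $T$. Equivalently, $\eps_*=0$.
\item The system is \emph{uniformly ultimately safe} if there are $\eps>0$ and
$n_0$ such that no $\eps$-pseudo-orbit is in $T$ at a time $n\ge n_0$.
Equivalently, $\liminf_n\eps_n>0$.
\item The system is \emph{non-uniformly ultimately safe} if there is $\eps>0$
such that every $\eps$-pseudo-orbit visits $T$ finitely often.
\end{itemize}
\end{definition}

We first record what cannot be done without solving the positivity problem.

\begin{theorem}\label{thm:hard}
The following problems are positivity-hard.
\begin{enumerate}
\item Given an admissible system, decide whether some $1$-pseudo-orbit visits
$T$.
\item Pseudo-reachability for systems satisfying only (A1) and (A2).
\item Pseudo-reachability for systems satisfying only (A1) and (A3).
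\end{enumerate}
\end{theorem}

Our main result shows that the spectrum of $M$, its Jordan structure and the
shape of the target cause no further difficulty.

\begin{theorem}\label{thm:main}
For admissible noisy systems, the following hold.
\begin{enumerate}
\item Pseudo-reachability is decidable. When the answer is negative, one can
compute a rational $\eps>0$ such that no $\eps$-pseudo-orbit visits $T$.
\item The noise margin $\eps_*$ is finite and can be computed to any requested
precision. There is an algorithm which, given the system and a positive
rational $\eps\ne\eps_*$, decides whether some $\eps$-pseudo-orbit visits $T$.
\item Uniform and non-uniform ultimate safety are both decidable.
\end{enumerate}
\end{theorem}

If the errors are read as control inputs, part~2 decides reachability for
controllable linear systems with control set $\eps U$, for all but one value
of $\eps$.

\section{Geometrical representation of the reachable sets}\label{sec:geom}

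From now on, except in Section~\ref{sec:hard}, the system is admissible.

\subsection{Intuition}

The set $K_n$ is a sum of $n$ convex sets, and in general it has no closed
form. Its three spectral components behave differently. In the contracting
directions, only the most recent errors matter. In the expanding directions,
only the earliest errors matter. In the neutral directions, which correspond
to eigenvalues of modulus $1$, all errors matter but each has a negligible
share. These three effects use essentially disjoint periods of time, so they
can be chosen independently.

The neutral directions are where Jordan blocks require care. Along a Jordan
chain, the accumulated error has size $\eps n,\eps n^2,\eps n^3,\dots$ in
successive coordinates. The contribution of the initial point is smaller by a
factor of order $n$ in each of them. We therefore rescale these coordinates by
powers of $n$, and not by $M^n$. The initial point then becomes part of the
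residue, and the rotations are averaged out.

\begin{example}\label{ex:particle}
Consider a particle with position $p$ and velocity $v$, updated by $p'=p+v$
and $v'=v+1+u$, where $|u|\le\eps$. Divide the position at time $n$ by $n^2$
and the velocity by $n$. For any bounded initial set, the reachable set
converges to $(\frac12,1)+\eps K$, where
\[
K=\Big\{\int_0^1(s,1)\,u(s)\,ds:\ |u|\le1\Big\}
 =\Big\{(p,v):\ \big|p-\tfrac v2\big|\le\tfrac{1-v^2}{4}\Big\}.
\]
Under the same rescaling, the target $\{p\ge v^2,\ v\ge1\}$ converges to
$\{p\ge v^2,\ v\ge0\}$. The point $(\frac12,1)$ lies outside this limit, so
small noise cannot reach the target at late times.
\end{example}

\subsection{A normal form and the rescaling}

An affine change of coordinates $x\mapsto L(x-p)$, under which $U$ becomes
$LU$, preserves admissibility and all the notions of
Section~\ref{sec:problems}.

\begin{lemma}\label{lem:normal}
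After a computable affine change of coordinates with algebraic coefficients,
$\R^d$ is an orthogonal sum $E_-\oplus E_0\oplus E_+$ of $M$-invariant
subspaces, on which the eigenvalues have modulus $<1$, $=1$ and $>1$
respectively. Moreover, one can compute commuting algebraic matrices $\Gamma$
and $N$ that preserve these subspaces and have the following properties.
\begin{enumerate}
\item $\Gamma$ is orthogonal and is the identity on $E_-$. The matrix $N$ is
nilpotent. On $E_0$ we have $M=\Gamma e^N$.
\item $E_0$ is an orthogonal sum $F_0\oplus F_1\oplus\cdots$ with
$\Gamma F_j=F_j$ and $NF_j=F_{j+1}$.
\item On $E_+$ we have $M^n=\Gamma^nH(n)$. Here $H(t)$ is invertible and
commutes with $\Gamma$. Its entries are computable linear combinations, with
real algebraic coefficients, of functions $t^j\rho^t$ with $j\in\N$ and
$\rho>1$ algebraic.
\item $b\in E_0$ and $\Gamma b=b$.
\end{enumerate}
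\end{lemma}

\begin{proof}
On the complex generalised eigenspace of an eigenvalue $\lambda$ with
$|\lambda|\ge1$, put
\[
\Gamma=\lambda/|\lambda|,\qquad N=\log(M/\lambda).
\]
The logarithm is a finite series, because $M/\lambda$ is unipotent there. When
$|\lambda|>1$, also put $H(t)=|\lambda|^te^{tN}$. On $E_-$ put $\Gamma=I$ and
$N=0$. These definitions respect complex conjugation, so they give real
matrices.

In each of these eigenspaces choose an algebraic basis made of chains
$v,Nv,N^2v,\dots$. Choose it real when $\lambda$ is real. For each conjugate
pair of non-real eigenvalues, take the real and imaginary parts of the chains
of one of the two. Add an algebraic basis of $E_-$, and use the resulting
basis of $\R^d$ as the standard one. Then $\Gamma$ is block diagonal, and its
blocks are $\pm1$ or plane rotations. Let $F_j$ be spanned by the basis
vectors that come from the terms $N^jv$ of the chains with $|\lambda|=1$. This
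gives properties 1--3.

The matrix $I-M$ is invertible on the sum of the generalised eigenspaces with
$\lambda\ne1$. Moving the origin to $p$ replaces $b$ by $b-(I-M)p$, so we can
cancel the component of $b$ in that sum. This gives property~4.
\end{proof}

We work in these coordinates. Let $\pi_-,\pi_0,\pi_+$ and $P$ be the
orthogonal projections of $\R^d$ onto $E_-,E_0,E_+$ and $F_0$. Let $M_+$ be
the restriction of $M$ to $E_+$, and let $\TT$ be the torus of $\Gamma$. Since
$N$ maps $E_0$ into $F_1\oplus F_2\oplus\cdots$, we have
\begin{equation}\label{eq:PM}
PM=\Gamma P .
\end{equation}
For real $t\ge1$, let $J(t)$ act on $F_j$ as multiplication by $t^{j+1}$. With
respect to $E_-\oplus E_0\oplus E_+$, define
\[
G(t)=I\oplus J(t)\oplus H(t),\qquad Q_n=\Gamma^nG(n).
\]
The matrix $Q_n$ is our rescaling at time $n\ge 1$. On $E_+$ it equals
$M_+^n$. The matrix $\Gamma$ commutes with $P$, $N$ and $G(t)$, and hence so
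does every element of $\TT$.

Below, $c$ denotes a computable positive constant that depends only on the
system and may change from line to line. We fix a rational $\theta\in(0,1)$
such that $\|M^k\pi_-\|\le c\theta^k$ and $\|M_+^{-k}\pi_+\|\le c\theta^k$ for
all $k\in\N$.

\begin{lemma}\label{lem:est}
For $n\ge1$ and $0\le k\le n$,
\begin{equation}\label{eq:neutral}
\Big\|Q_n^{-1}M^k\pi_0-\tfrac1n\,e^{(k/n)N}\,\Gamma^{k-n}P\Big\|\le\frac c{n^2},
\end{equation}
and
\begin{equation}\label{eq:three}
\|Q_n^{-1}M^k\pi_-\|\le c\theta^k,\qquad
\|Q_n^{-1}M^k\pi_0\|\le\frac cn,\qquad
\|Q_n^{-1}M^k\pi_+\|\le c\theta^{n-k}.
\end{equation}
\end{lemma}

\begin{proof}
On $E_0$ we have $J(n)^{-1}N=\frac1nNJ(n)^{-1}$, as one checks on each $F_j$.
Hence $J(n)^{-1}e^{kN}=e^{(k/n)N}J(n)^{-1}$ on $E_0$, and
\[
Q_n^{-1}M^k\pi_0=\tfrac1n\,e^{(k/n)N}\,\Gamma^{k-n}\cdot nJ(n)^{-1}\pi_0 .
\]
The map $nJ(n)^{-1}$ acts on $F_j$ as $n^{-j}$, so
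$\|nJ(n)^{-1}\pi_0-P\|\le1/n$. This proves \eqref{eq:neutral} and the middle
bound in \eqref{eq:three}. The other two bounds follow from
$Q_n^{-1}M^k\pi_-=M^k\pi_-$ and $Q_n^{-1}M^k\pi_+=M_+^{k-n}\pi_+$.
\end{proof}

\subsection{Characterisation of the dominant part}

We start with the noiseless orbit. Define the algebraic vector
\[
\beta=\int_0^1e^{sN}Pb\,ds=\sum_{j\ge0}\frac{N^jPb}{(j+1)!}\in E_0 .
\]
Since $\Gamma b=b$, we have $\Gamma Pb=Pb$ and $\Gamma\beta=\beta$.

\begin{lemma}\label{lem:centre}
For all $x\in\R^d$ and $n\ge1$,
\[
\big\|Q_n^{-1}(M^nx+a_n)-(\beta+\pi_+x)\big\|\le c\,(1+\|x\|)/n .
\]
\end{lemma}

\begin{proof}
We have $Q_n^{-1}M^n\pi_+x=\pi_+x$. By \eqref{eq:three}, the other two
components of $Q_n^{-1}M^nx$ have norm at most $c\|x\|/n$. Since $b\in E_0$,
estimate \eqref{eq:neutral} shows that $Q_n^{-1}a_n$ is within $c/n$ of
$\frac1n\sum_{k<n}e^{(k/n)N}Pb$. This Riemann sum is within $c/n$ of $\beta$.
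\end{proof}

Let $\overline S$ be the closure of $S$, and put
\[
C_n=Q_n^{-1}(M^nS+a_n),\qquad C=\beta+\pi_+\overline S,\qquad
\Kn_n=Q_n^{-1}K_n .
\]
Then $R_n(\eps)=Q_n(C_n+\eps\Kn_n)$. By (A3), the set $C$ is compact and
semialgebraic, and Lemma~\ref{lem:centre} gives
\begin{equation}\label{eq:C}
\dH(C_n,C)\le c/n .
\end{equation}
The next proposition is the corresponding statement for the noise.

\begin{proposition}\label{prop:shape}
There is a compact convex set $K$ with the following properties.
\begin{enumerate}
\item Given a rational $\delta>0$, one can compute $m$ such that
$\dH(\Kn_n,K)\le\delta$ for all $n\ge m$.
\item There is $r>0$ such that $r\B\subseteq\Kn_n$ for all sufficiently large
$n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the three components are asymptotically independent.}
Clearly $\Kn_n\subseteq\pi_-\Kn_n+\pi_0\Kn_n+\pi_+\Kn_n$. Conversely, let
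$n\ge4$ and take a point $z_-+z_0+z_+$ of the right-hand side. For
$i\in\{-,0,+\}$, write
\[
z_i=\sum_{k<n}Q_n^{-1}M^k\pi_iu^i_k\qquad\text{with }u^i_k\in U.
\]
Put $\ell=\lfloor\sqrt n\rfloor$. Define $u_k=u_k^-$ for $k<\ell$,
$u_k=u_k^0$ for $\ell\le k<n-\ell$, and $u_k=u_k^+$ for $k\ge n-\ell$. The
point $z=\sum_{k<n}Q_n^{-1}M^ku_k$ lies in $\Kn_n$. By \eqref{eq:three},
\[
\|\pi_-z-z_-\|\le c\theta^\ell,\qquad
\|\pi_0z-z_0\|\le c\ell/n,\qquad
\|\pi_+z-z_+\|\le c\theta^\ell .
\]
So $\Kn_n$ is within $c(\theta^\ell+\ell/n)$ of the sum of its three
projections. It suffices to treat each projection separately.

\smallskip
\emph{Step 2: the contracting and expanding components.}
The sets
\[
\pi_-\Kn_n=\sum_{k=0}^{n-1}M^k\pi_-U,\qquad
\pi_+\Kn_n=\sum_{k=1}^{n}M_+^{-k}\pi_+U
\]
are within $c\theta^n$ of the corresponding infinite sums. These are compact
convex sets, which we call $K^-\subseteq E_-$ and $K^+\subseteq E_+$.

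\smallskip
\emph{Step 3: the neutral component.}
Let $d\tau$ be the Haar probability measure on $\TT$. Define compact convex
sets $W\subseteq F_0$ and $K^0\subseteq E_0$ by
\[
h_W(\xi)=\int_\TT h_{\tau PU}(\xi)\,d\tau,\qquad
h_{K^0}(\xi)=\int_0^1h_{e^{sN}W}(\xi)\,ds .
\]
Both right-hand sides are sublinear in $\xi$, so these sets exist. Also,
$\tau W=W$ for all $\tau\in\TT$.

Fix a rational $\delta\in(0,1)$. Find $q\ge1$ such that every element of $\TT$
is within $\delta$ of one of $\Gamma^0,\dots,\Gamma^q$. Such a $q$ exists by
compactness, and for each $q$ the condition is a first-order sentence. Choose
an integer $L\ge q/\delta$, and put
\[
W_L=\frac1L\sum_{k<L}\Gamma^kPU .
\]
For $i\le q$, the sums defining $\Gamma^iW_L$ and $W_L$ differ in at most $q$
terms each. It follows that $\dH(\tau W_L,W_L)\le c\delta$ for every
$\tau\in\TT$. By invariance of the Haar measure, $h_W$ is the average of
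$h_{\tau W_L}$ over $\TT$. Hence
\begin{equation}\label{eq:W}
\dH(\tau W_L,W)\le c\delta\qquad\text{for all }\tau\in\TT .
\end{equation}

Let $n\ge L$. By \eqref{eq:neutral}, the set $\pi_0\Kn_n$ is within $c/n$ of
\[
\frac1n\sum_{k<n}e^{(k/n)N}\,\Gamma^{k-n}PU .
\]
Split this sum into $\lfloor n/L\rfloor$ blocks of $L$ consecutive terms, and
discard the remaining terms. In the block that starts at $k=jL$, replace
$e^{(k/n)N}$ by $e^{(jL/n)N}$. These changes move the set by at most $cL/n$.
The $j$th block becomes $\frac Ln\,e^{(jL/n)N}\,\Gamma^{jL-n}W_L$. By
\eqref{eq:W}, the sum of the blocks is within $c\delta$ of
\[
\frac Ln\sum_{j<\lfloor n/L\rfloor}e^{(jL/n)N}W .
\]
For $\|\xi\|\le1$, the function $s\mapsto h_{e^{sN}W}(\xi)$ is bounded by $c$
and $c$-Lipschitz on $[0,1]$. The support function of the last set is a
Riemann sum of this function, so that set is within $cL/n$ of $K^0$.
Altogether,
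\[
\dH(\pi_0\Kn_n,K^0)\le c(\delta+L/n).
\]
Since $L$ is computable from $\delta$, Steps 1--3 prove part~1 with
$K=K^-+K^0+K^+$.

\smallskip
\emph{Step 4: $K$ contains $0$ in its interior.}
By (A1), for every matrix $A$ we have $h_{AU}(\xi)\ge0$, with equality only if
$\xi\perp AU$. So the support functions of $K^-$, $K^0$ and $K^+$ are
non-negative. Suppose that $h_K(\xi)=0$. Then all three vanish at $\xi$.

From $h_{K^-}(\xi)=0$ we get $\xi\perp M^k\pi_-U$ for all $k\ge0$. These sets
span $E_-$ by (A2), so $\xi\perp E_-$.

From $h_{K^+}(\xi)=0$ we get $\xi\perp M_+^{-k}\pi_+U$ for all $k\ge1$. The
span of these sets is invariant under $M_+^{-1}$. Being finite-dimensional, it
is also invariant under $M_+$. It therefore contains every $M^k\pi_+U$, and
equals $E_+$ by (A2). So $\xi\perp E_+$.

Finally, $h_{K^0}(\xi)$ is the integral of the continuous non-negative
function $(s,\tau)\mapsto h_{e^{sN}\tau PU}(\xi)$ over $[0,1]\times\TT$. This
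function must vanish everywhere. Hence $\xi\perp e^{sN}\Gamma^kPU$ for all
$s\in[0,1]$ and $k\ge0$. By \eqref{eq:PM} and (A2), the sets
$\Gamma^kPU=PM^kU$ span $F_0$. So $\xi\perp e^{sN}F_0$ for all $s\in[0,1]$.
Comparing coefficients of powers of $s$ gives $\xi\perp N^jF_0=F_j$ for every
$j$. So $\xi\perp E_0$.

Thus $\xi=0$. By compactness, there is $r>0$ with $h_K\ge2r$ on the unit
sphere. Once $\dH(\Kn_n,K)\le r$, we have $h_{\Kn_n}\ge r$ there. This proves
part~2.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Let $(A,v)$ be an instance of positivity. Let $f$ be the first coordinate
function, and put $w_n=f(A^nv)$. Multiplying $A$ by a positive rational
preserves the sign of every $w_n$, so we may assume $\|A\|\le\frac12$. We may
also assume that not all $w_n$ are zero, since this case is easily recognised.
In all three reductions, $b=0$.

\smallskip
\emph{Part 1.} Let $M$ be the restriction of $A$ to the span of the vectors
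$A^kv$. Take $U=[-1,1]\,v$, $S=\{0\}$ and $T=\{x:f(x)>\sigma\}$, where
\[
\sigma=\sum_{k\ge0}w_k=f\big((I-A)^{-1}v\big)
\]
is rational. This system is admissible. The maximum of $f$ on $R_n(1)$ is
$\sum_{k<n}|w_k|$. It exceeds $\sigma$ for some $n$ if and only if some $w_k$
is negative.

\smallskip
\emph{Part 2.} Take $M=A$, $U=\B$, $S=\{tv:t\ge0\}$ and
$T=\{x:f(x)\le-1\}$. If some $w_n$ is negative, a noiseless orbit visits $T$.
Otherwise every $\eps$-pseudo-orbit satisfies $f(x_n)\ge-2\eps$ for all $n$,
and $T$ is not pseudo-reachable.

\smallskip
\emph{Part 3.} Take $M=A$, $U=\{0\}$, $S=\{v\}$ and $T=\{x:f(x)<0\}$. The only
pseudo-orbit is $(A^nv)_n$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:dec}

\subsection{Intuition for the proof}

The set $R_n(\eps)$ meets $T$ exactly when $\Gamma^n(C_n+\eps\Kn_n)$ meets the
rescaled target
\[
T_t=\{y\in\R^d: G(t)y\in T\}
\]
at $t=n$. We know that $C_n+\eps\Kn_n$ converges to $C+\eps K$, and that
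$\Gamma^n$ fills $\TT$ densely. The matrix $G(t)$ does not oscillate, so $T_t$
also has a limit $T_\infty$. Late visits are therefore governed by the
relative position of $T_\infty$ and the compact set
\[
\TT(C+\eps K)=\{\tau z:\tau\in\TT,\ z\in C+\eps K\}.
\]
The set $K$ need not be semialgebraic. This does no harm. To decide
pseudo-reachability we only have to compare $T_\infty$ with $\TT C$, and for
the margin an approximation of $K$ is enough.

\subsection{The limit of the rescaled target}\label{sec:target}

The two lemmas of this subsection follow ideas from \cite{ACOW22,Kar25}. We
include their short proofs.

\begin{lemma}\label{lem:eventual}
Let $\varphi(y,X)$ be a first-order formula over the reals, where $y$ is a
tuple of variables and $X$ is a $d\times d$ matrix of variables. One can
compute a first-order formula $\varphi_\infty(y)$ such that, for every real
value of $y$, the statement $\varphi(y,G(t))$ has the same truth value as
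$\varphi_\infty(y)$ for all sufficiently large $t$. If $y$ is the empty tuple,
one can also compute a threshold for $t$.
\end{lemma}

\begin{proof}
After eliminating quantifiers, $\varphi$ is a Boolean combination of sign
conditions on polynomials $p(y,X)$ with algebraic coefficients. For each of
them, we can compute an expansion
\[
p(y,G(t))=\sum_{i=1}^{\ell}p_i(y)\,t^{j_i}\rho_i^{\,t}.
\]
Here the $p_i$ are polynomials with real algebraic coefficients, the $\rho_i$
are positive algebraic numbers, and the pairs $(\rho_i,j_i)$ are strictly
decreasing in lexicographic order. For fixed $y$ and large $t$, this sum has
the sign of the first non-zero $p_i(y)$. If there is none, it is zero. This is
a semialgebraic condition on $y$, and substituting it for each sign condition
gives $\varphi_\infty$.

If $y$ is empty, the $p_i$ are algebraic constants. The ratio of each later
term to the first non-zero term tends to $0$, and its absolute value is
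non-increasing from a computable point on. So we can compute a threshold
beyond which the first non-zero term determines the sign.
\end{proof}

In particular, a statement $\varphi(y,G(t))$ that holds for infinitely many
integers $t$ holds for all large $t$. Define
\[
T_\infty=\{y\in\R^d:\ \dist(y,T_t)\to0\text{ as }t\to\infty\}.
\]

\begin{lemma}\label{lem:target}
The set $T_\infty$ is closed and semialgebraic, and a formula for it can be
computed. Given a compact semialgebraic set $A$ disjoint from $T_\infty$, one
can compute $n_0$ such that $A\cap T_t=\emptyset$ for all $t\ge n_0$.
\end{lemma}

\begin{proof}
Let $\varphi(y,\eta,X)$ be the formula
$\exists z\,(\|z-y\|<\eta\wedge Xz\in T)$. Then $y\in T_\infty$ if and only if
$\varphi_\infty(y,\eta)$ holds for all $\eta>0$. This is a first-order
definition of $T_\infty$.

If $y\notin T_\infty$, then $\varphi_\infty(y,\eta)$ fails for some $\eta>0$.
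By Lemma~\ref{lem:eventual}, the open ball of radius $\eta$ around $y$ is
disjoint from $T_t$ for all large $t$. This ball is therefore disjoint from
$T_\infty$, so $T_\infty$ is closed. Finitely many such balls cover $A$. Hence
the sentence ``$A\cap T_t=\emptyset$'' is true for all large $t$, and
Lemma~\ref{lem:eventual} supplies a threshold.
\end{proof}

\subsection{Relation between the dominant part and late visits}

Define
\[
\mu=\inf\{\eps\ge0:\ \TT(C+\eps K)\cap T_\infty\ne\emptyset\}\in[0,\infty].
\]
The sets $\TT C$ and $K$ are compact and $T_\infty$ is closed. Hence
\begin{equation}\label{eq:criterion}
\mu>0\quad\Longleftrightarrow\quad\TT C\cap T_\infty=\emptyset .
\end{equation}
The right-hand side is decidable, by Theorem~\ref{thm:torus} and
Lemma~\ref{lem:target}.

\begin{proposition}\label{prop:mu}\leavevmode
\begin{enumerate}
\item If $\eps>\mu$, then $R_n(\eps)$ meets $T$ for infinitely many $n$.
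\item There is a procedure $\textsc{Clear}(\eps)$, for rational $\eps>0$, that
halts whenever $\eps<\mu$. If it halts, it returns $n_0$ such that
$R_n(\eps)\cap T=\emptyset$ for all $n\ge n_0$.
\end{enumerate}
Consequently, $\liminf_n\eps_n=\mu$.
\end{proposition}

\begin{proof}
\emph{Part 1.} Choose $\eps'\in[0,\eps)$, $\tau\in\TT$ and $z\in C+\eps'K$
with $\tau z\in T_\infty$. By the definition of $T_\infty$, there are points
$y_n\in T_n$ with $y_n\to\tau z$. By Theorem~\ref{thm:torus}, there is an
infinite set $I\subseteq\N$ along which $\Gamma^n\to\tau$. Along $I$ we then
have $\Gamma^{-n}y_n\to z$.

By \eqref{eq:C} and Proposition~\ref{prop:shape}, the distance from $z$ to
$C_n+\eps'\Kn_n$ tends to $0$. So, for all large $n\in I$,
\[
\Gamma^{-n}y_n\in C_n+\eps'\Kn_n+(\eps-\eps')\,r\B\subseteq C_n+\eps\Kn_n .
\]
The inclusion uses $r\B\subseteq\Kn_n$ and the convexity of $\Kn_n$. Applying
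$Q_n$ gives $G(n)y_n\in R_n(\eps)$. This point is in $T$, because
$y_n\in T_n$.

\smallskip
\emph{Part 2.} For $\delta=1,\frac12,\frac14,\dots$, the procedure does the
following. Using \eqref{eq:C} and Proposition~\ref{prop:shape}, it computes
$m$ such that $C_n\subseteq C+\delta\B$ and $\dH(\Kn_n,K)\le\delta$ for all
$n\ge m$. It then forms the compact semialgebraic set
\[
A_\delta=\TT\big(C+\eps\Kn_m+(1+2\eps)\delta\B\big).
\]
If $A_\delta\cap T_\infty=\emptyset$, it returns $n_0\ge m$ such that
$A_\delta\cap T_t=\emptyset$ for all $t\ge n_0$, as provided by
Lemma~\ref{lem:target}. Otherwise it moves on to the next $\delta$.

For $n\ge m$ we have $\Kn_n\subseteq\Kn_m+2\delta\B$, and hence
$\Gamma^n(C_n+\eps\Kn_n)\subseteq A_\delta$. So the output is correct.

Suppose that $\eps<\mu$. The compact set $\TT(C+\eps K)$ is then disjoint from
the closed set $T_\infty$. As the elements of $\TT$ are orthogonal,
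\[
A_\delta\subseteq\TT(C+\eps K)+(1+3\eps)\delta\B .
\]
So $A_\delta$ is disjoint from $T_\infty$ when $\delta$ is small enough, and
the procedure halts.

\smallskip
Part~1 gives $\liminf_n\eps_n\le\mu$, and part~2 gives the reverse inequality.
\end{proof}

\subsection{Deciding pseudo-reachability and computing the margin}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1:} pseudo-reachability for an admissible system.
\begin{enumerate}
\item Compute the normal form of Lemma~\ref{lem:normal} and the sets $\TT$,
$C$ and $T_\infty$.
\item If $\TT C\cap T_\infty\ne\emptyset$, return \textsc{yes}.
\item Run $\textsc{Clear}(2^{-i})$ for all $i\in\N$ in parallel, until one
call $\textsc{Clear}(\eps)$ returns some $n_0$.
\item If $\eps_n=0$ for some $n<n_0$, return \textsc{yes}. Otherwise return
\textsc{no}.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
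If the algorithm stops at step~2, then $\eps_*\le\liminf_n\eps_n=\mu=0$.
Otherwise $\mu>0$ by \eqref{eq:criterion}, so step~3 terminates. It guarantees
that $\eps_n\ge\eps$ for all $n\ge n_0$. Hence $\eps_*=0$ if and only if
$\eps_n=0$ for some $n<n_0$. When the answer is negative, take any positive
rational smaller than $\eps$ and than all the $\eps_n$ with $n<n_0$. No
pseudo-orbit with this error bound visits $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
For large $n$, the set $K_n$ is a neighbourhood of $0$, by
Proposition~\ref{prop:shape}. So $\eps_*$ is finite. Let $\eps>0$ be rational.

The inequality $\eps_*<\eps$ is semi-decidable: search for an $n$ with
$\eps_n<\eps$.

To semi-decide $\eps_*>\eps$, run $\textsc{Clear}(\eps')$ in parallel for all
rationals $\eps'>\eps$. Accept if one of these calls returns an $n_0$ such
that $\eps_n>\eps$ for all $n<n_0$. In that case $\eps_n\ge\eps'$ for
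$n\ge n_0$, so indeed $\eps_*>\eps$. Conversely, if $\eps_*>\eps$, pick a
rational $\eps'$ with $\eps<\eps'<\eps_*$. Since $\eps_*\le\mu$, the call
$\textsc{Clear}(\eps')$ halts, and we accept.

If $\eps\ne\eps_*$, exactly one of the two searches succeeds. Some
$\eps$-pseudo-orbit visits $T$ when the first succeeds, and none does when the
second succeeds. Running both searches for all positive rationals $\eps$, and
using $\eps_*\ge0$, encloses $\eps_*$ in arbitrarily short intervals.
\end{proof}

\subsection{Deciding uniform and non-uniform ultimate safety}

By Proposition~\ref{prop:mu} and \eqref{eq:criterion}, the system is uniformly
ultimately safe if and only if $\TT C\cap T_\infty=\emptyset$. This is
decidable. The non-uniform variant needs a finer criterion, as the next
example shows.

\begin{example}
In $\R^2$, take $M=2I$, $b=0$, $U=\B$, $S=\{(1,0)\}$ and
$T=\{(x,y):y^2=x\}$. The set $T_\infty$ is the non-negative $x$-axis, which
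contains $C=\{(1,0)\}$. So uniform ultimate safety fails.

On the other hand, an $\eps$-pseudo-orbit stays within $\eps$ of a true orbit
$2^n(p,q)$ with $\|(p,q)-(1,0)\|\le\eps$. Let $\eps<1$, so that $p>0$. If
$q=0$, then $y^2$ is bounded while $x$ tends to infinity. If $q\ne0$, then
$y^2$ outgrows $x$. In both cases $T$ is visited finitely often.
\end{example}

The example suggests fixing one true orbit in the expanding directions, and
leaving these directions unscaled. Put
\[
D(t)=I\oplus J(t)\oplus I .
\]
For $\eta>0$ and $y\in E_+$, define
\[
\Theta_t(\eta,y)=\big\{\tau\in\TT:\ \tau H(t)y+D(t)(\beta+w)\in T
\text{ for some $w\in\R^d$ with }\|w\|\le\eta\big\}.
\]
The condition $\tau\in\Theta_t(\eta,y)$ is first-order in $\tau$, $\eta$, $y$
and the entries of $G(t)$. By Lemma~\ref{lem:eventual}, we can compute a
formula $\Psi(\eta,y)$ expressing that $\Theta_t(\eta,y)\ne\emptyset$ for all
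large $t$.

\begin{proposition}\label{prop:nonuniform}
The system fails to be non-uniformly ultimately safe if and only if
\begin{equation}\label{eq:star}
\forall\eta>0\ \ \exists y\in E_+\ \
\big(\dist(y,\pi_+\overline S)\le\eta\ \wedge\ \Psi(\eta,y)\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Necessity.} Let $(x_n)$ be an $\eps$-pseudo-orbit that visits $T$
infinitely often, with errors $u_n=x_{n+1}-Mx_n-b$. Put
\[
y=\pi_+x_0+\sum_{k\ge0}M_+^{-k-1}\pi_+u_k .
\]
Then $\|y-\pi_+x_0\|\le c\eps$. Since $\pi_+b=0$, we also have
\[
\pi_+x_n=M^ny-\sum_{k\ge n}M_+^{n-1-k}\pi_+u_k ,
\]
and the last sum has norm at most $c\eps$.

By \eqref{eq:three}, the sets $\Kn_n$ lie in $c\B$. Together with
Lemma~\ref{lem:centre}, this gives $(\pi_-+\pi_0)Q_n^{-1}x_n=\beta+w'$, with
$w'\in E_-\oplus E_0$ and $\|w'\|\le c(\eps+1/n)$. Since $\Gamma\beta=\beta$,
it follows that $(\pi_-+\pi_0)x_n=D(n)(\beta+\Gamma^nw')$. Adding the
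component in $E_+$, we obtain
\[
x_n=\Gamma^nH(n)y+D(n)(\beta+w_n)\qquad\text{with }\|w_n\|\le c(\eps+1/n).
\]
Given $\eta>0$, apply this with $\eps$ so small that $c\eps<\eta$. Then
$\dist(y,\pi_+\overline S)\le\eta$, and $\Gamma^n\in\Theta_n(\eta,y)$ for
infinitely many $n$. By Lemma~\ref{lem:eventual}, $\Psi(\eta,y)$ holds.

\smallskip
\emph{Sufficiency.} Fix $\eta>0$, take $y$ as in \eqref{eq:star}, and write
$\Theta_t=\Theta_t(\eta,y)$. We construct a $(6\eta/r)$-pseudo-orbit that
visits $T$ infinitely often, where $r$ is the constant of
Proposition~\ref{prop:shape}. This is enough, because $r$ does not depend on
$\eta$.

\smallskip
\emph{Step 1: choosing the expanding orbit.}
The sets $\Theta_n$ are non-empty for large $n$, and $\TT$ is compact. So
there is $\tau_\infty\in\TT$ such that every ball around $\tau_\infty$ meets
$\Theta_n$ for infinitely many $n$. By Lemma~\ref{lem:eventual}, every such
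ball meets $\Theta_n$ for \emph{all} large $n$. For $m\ge1$, define the open
subset of $\TT$
\[
O_m=\big\{\phi\in\TT:\ \|\Gamma^n\phi H(n)y-\tau H(n)y\|<\eta
\text{ for some $n\ge m$ and }\tau\in\Theta_n\big\}.
\]
We claim that $O_m$ is dense in $\TT$. Let $\phi_0\in\TT$ and $\delta>0$. By
Theorem~\ref{thm:torus}, there are arbitrarily large $n$ with
$\|\Gamma^n\phi_0-\tau_\infty\|<\delta$. Take such an $n\ge m$, large enough
that some $\tau\in\Theta_n$ satisfies $\|\tau-\tau_\infty\|<\delta$. Then
$\phi=\Gamma^{-n}\tau$ lies in $O_m$, and $\|\phi-\phi_0\|<2\delta$. This
proves the claim.

By Baire's theorem, $\bigcap_mO_m$ is dense in $\TT$. Choose $\phi$ in this
intersection with $\|\phi y-y\|\le\eta$, and put $y'=\phi y$. Then
$\Gamma^n\phi H(n)y=M^ny'$. The difference between this vector and
$\tau H(n)y$ lies in $E_+$, where $D(n)$ is the identity, so it can be
absorbed into $w$. We obtain an infinite set $I\subseteq\N$ and points
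\begin{equation}\label{eq:zn}
z_n=M^ny'+D(n)(\beta+w_n)\in T,\qquad\|w_n\|\le2\eta\qquad(n\in I).
\end{equation}

\smallskip
\emph{Step 2: steering from one visit to the next.}
Call a pair $(x,m)\in\R^d\times\N$ \emph{good} if
$\|\pi_+x-M^my'\|\le3\eta$. Since $\dist(y',\pi_+\overline S)\le2\eta$, there
is $s\in S$ such that $(s,0)$ is good. By \eqref{eq:zn}, the pair $(z_n,n)$ is
good for every $n\in I$.

Let $(x,m)$ be good. We show that, for all large $n\in I$, the point $z_n$ can
be reached from $x$ in exactly $\ell=n-m$ steps with errors in $(6\eta/r)U$.
Let $n\to\infty$ in $I$, with $x$ and $m$ fixed. Lemma~\ref{lem:centre} gives
\[
Q_\ell^{-1}(M^\ell x+a_\ell)=\beta+\pi_+x+o(1).
\]
We have $J(\ell)^{-1}J(n)\to I$ on $E_0$, and $M_+^{-\ell}\to0$. With
$\Gamma\beta=\beta$, equation \eqref{eq:zn} therefore gives
\[
Q_\ell^{-1}z_n=M^my'+\beta+\Gamma^{-\ell}(\pi_-+\pi_0)w_n+o(1).
\]
The difference between these two vectors has norm at most $3\eta+2\eta+o(1)$.
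For large $n$ it lies in $6\eta\B\subseteq(6\eta/r)\Kn_\ell$. Applying
$Q_\ell$, we get
\[
z_n\in M^\ell x+a_\ell+(6\eta/r)K_\ell ,
\]
as required.

Start from $(s,0)$ and apply this step repeatedly. The resulting
$(6\eta/r)$-pseudo-orbit passes through $z_n\in T$ at time $n$ for infinitely
many $n\in I$.
\end{proof}

Condition \eqref{eq:star} is a computable first-order sentence over the reals,
so it is decidable. This proves part~3 of Theorem~\ref{thm:main}. \qed

\section{Conclusion}\label{sec:concl}

Safety and ultimate safety under arbitrarily small persistent noise are
decidable for all linear dynamical systems with bounded semialgebraic initial
sets and semialgebraic targets. The amount of noise that a system tolerates
can be computed to any precision. In particular, pseudo-reachability does not
require diagonalisability. The dichotomy found in \cite{ABGV24} for
perturbations of the initial point also holds here: a prescribed error bound
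leads to positivity-hardness, while the existence of a safe bound is
decidable. The hardness is confined to a single critical value of the bound.

We have not given complexity bounds for our algorithms, and we have not
treated continuous time. It would be interesting to know whether
pseudo-reachability can be decided in polynomial space, and which other
temporal properties remain decidable under persistent noise.

\end{document}
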